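# Optimal convergence of the random feature method for general activations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random feature method (RFM) in every dimension when the hidden weights are drawn from one fixed law, such as the uniform or the Gaussian law. First, for an arbitrary activation, we bound the approximation error by the Monte Carlo rate times the error of univariate polynomial approximation of the activation, with logarithmic oversampling. For activations of finite smoothness we remove the logarithm in mean square and give a matching lower bound. No leverage-score sampling is needed. Second, for tanh and the other standard analytic activations, we prove the optimal Sobolev and spectral rates without logarithmic loss. Finally, we show that spectral accuracy survives collocation, ill-conditioning and rounding. For a well-posed linear problem with analytic coefficients and solution, the solution computed from $N$ tanh features at precision $\tau$ has error $\exp(-c\min\{N^{1/d},\log(1/\tau)\})$.

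## 1. Introduction

Random feature methods and extreme learning machines work in the span of $N$ ridge functions $\sigma(w_i\cdot x+b_i)$ whose hidden weights are sampled once and then frozen (Huang et al., 2006). They are now widely used for partial differential equations (PDEs); see Dong and Li (2021) and Chen et al. (2022). A typical implementation takes $\sigma=\tanh$, draws the weights uniformly from a cube, collocates the equation on a grid, and solves a truncated least-squares problem. The matrix is numerically singular, yet the error often falls exponentially until rounding stops it.

Ming and Yu (2025) proved spectral approximation and exponential ill-conditioning for trigonometric features on an interval, and later treated trigonometric features in several dimensions (Ming and Yu, 2026). For general activations on a domain, the available sharp theorems change the way the weights are chosen: they use leverage scores, a scale tuned to $N$, or a deterministic design.

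Two basic questions therefore remain. What rate does plain sampling give for a given activation? Is the solution obtained from the ill-conditioned system still spectrally accurate? This paper addresses both.

### 1.1. Contributions

1. **A rate for every activation.** Theorem 2.2 reduces approximation of an infinitely wide network to polynomial approximation of $\sigma$ on an interval. In its first part the constants do not depend on $\sigma$. The main new ingredient is that affine invariance of the ridge dictionary bounds its leverage scores after a suitable reweighting (Lemma 4.1).

2. **Spectral convergence under a fixed law.** For the standard analytic activations, $Cn^d$ random features reproduce all polynomials of degree $n$ with exponential accuracy (Theorem 2.5). For every nonpolynomial analytic activation this holds for infinitely many $n$. Without a further hypothesis it need not hold for all $n$.

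3. **Convergence of the computed solution.** Theorem 3.2 accounts for sampling, grid collocation, truncation and rounding together. Theorem 3.4 bounds the singular values of the random feature matrix (RFMtx) from both sides.

**Table 1.** Errors in norms with $r$ derivatives. The class $\mathcal B$ and the numbers $\varepsilon_m$ are defined in §2.1, and the classes of activations in §2.2.

| Activation | Target | Error |
|---|---|---|
| any $\sigma\in H^r_{\rm loc}$ | $\mathcal B$, uniformly | $m^{-d/2}\varepsilon_m$, $\ m\asymp(N/\log N)^{1/d}$ |
| $\varepsilon_m=O(m^{-\alpha})$ | $\mathcal B$, in mean square | $N^{-1/2-\alpha/d}$ |
| regular analytic | $W^{s,p}$ | $N^{-(s-r)/d}$ |
| regular analytic | Gevrey class, $s\ge1$ | $\exp(-cN^{1/(sd)})$ |
| tanh type | analytic PDE solution, as computed | $\exp(-c\min\{N^{1/d},\log(1/\tau)\})$ |

### 1.2. Related work

**General activations.** Plain sampling gives the rate $N^{-1/2}$ (Rahimi and Recht, 2008). Bach (2017) obtained near-optimal rates by sampling from leverage scores, which depend on the activation, the domain and the accuracy. The closest result to Theorem 2.2 is that of Chen, Luo and Peng (2026). They bound the relevant eigenvalues in terms of the regularity of $\sigma$, and attain them with such adapted sampling and logarithmic oversampling. Theorem 2.2 needs no adaptation of the law.

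**Specific activations.** Ming and Yu (2026) obtain the Sobolev and Gevrey rates for Fourier features with $N/\log N$ in place of $N$, using laws adapted to the target class or to $N$. Fu and Wang (2026) obtain the Sobolev rate for tanh and erf, with the same logarithm and slopes tuned to $N$. Li, Mao and Xu treat analytic activations with designed weights on domains (2026a), and on the sphere, where random weights cost a logarithm (2026b). For $\mathrm{ReLU}^k$, Liu, Mao and Xu (2025) prove the optimal rate for well-distributed weights and lose a logarithm for random ones. He and Tian (2026) reach that rate by adding random neurons to a deterministic set.

**Discretization and conditioning.** Ming and Yu (2025, 2026) bound the singular values of the RFMtx from above. The collocation upper bound of Chen, Luo and Peng (2026) concerns the full kernel space. Linghu and Wang (2026) adapt the collocation points to the features, and Bi and Deng (2026) analyze truncation for deterministic dictionaries. We know of no earlier exponential error bound for the fully discrete method with plainly sampled tanh features.

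**Methods.** Several ideas in the proofs come from earlier work.

- Pointwise bounds from shift invariance are due to Borwein and Erdélyi (2006). Erdélyi, Musco and Musco (2020) use such bounds for Fourier features.
- Step 1 of Lemma 4.1 is a continuous form of the reweighting of Cohen et al. (2015), proved here with an estimator of Maronna (1976).
- Lemma 4.2 uses the ridgelet computation of Candès (1999). The removal of the logarithm follows the multilevel idea of Krieg (2019).
- Theorem 2.5 combines differentiation in the weights (Mhaskar, 1996) with the small-ball method (Mendelson, 2015).
- The truncation estimate follows Adcock and Huybrechs (2019). Lemma 5.1 is a multivariate form of an inequality of Coppersmith and Rivlin (1992).

### 1.3. Notation and preliminaries

Throughout, $\Omega\subset\mathbb R^d$ is a bounded Lipschitz domain and $r\ge0$ is an integer. We write $\Pi_n$ for the polynomials of total degree at most $n$, $s_k$ for singular values in decreasing order, and $|\cdot|$ for the Euclidean norm and for Lebesgue measure. The weights $\theta_i=(w_i,b_i)\in\mathbb R^{d+1}$ are independent with law $\mathcal P$, and
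$$
\phi_\theta(x)=\sigma(w\cdot x+b),\qquad S_Na=N^{-1/2}\sum_{i=1}^Na_i\phi_{\theta_i},\qquad V_N=S_N\mathbb R^N .
$$
Positive constants $c,C$ may depend on the fixed data, including $d$. They never depend on $N$, polynomial degrees, mesh sizes or the precision.

We use four standard facts.

**(F1) Polynomial inequalities.** For $n\ge1$ and $q=\sum q_\beta x^\beta\in\Pi_n$,
$$\sum|q_\beta|\le e^{Cn}\|q\|_{L^1(\Omega)},\qquad \|q\|_{C^r(\bar\Omega)}\le Cn^C\|q\|_{L^1(\Omega)}.$$

**(F2) Matrix Chernoff bounds** (Tropp, 2015, Theorems 5.1.1 and 7.2.1). Let $X$ be a sum of independent positive semidefinite $D\times D$ matrices of norm at most $\lambda$. If $\mathbb EX=\mathrm{Id}$, then $X\succeq\frac12\mathrm{Id}$ with probability at least $1-De^{-1/(8\lambda)}$. If $\mu\ge\max(\lambda,\|\mathbb EX\|)$, then
$$\mathbb P(\|X\|>2\mu)\le2(1+\mu^{-1}\operatorname{tr}\mathbb EX)\,e^{-\mu/(3\lambda)}.$$
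The last bound extends to separable Hilbert spaces by finite-rank projection.

**(F3) Vapnik–Chervonenkis bound** (Devroye et al., 1996, Chapters 12–13). Let $G$ range over a space of continuous functions of dimension at most $D\le N$, and let $B$ be a fixed ball. With probability at least $1-8(eN/D)^De^{-N\epsilon^2/32}$, the empirical measure of every set $B\cap\{G\ge0\}$ is within $\epsilon$ of its $\mathcal P$-measure.

**(F4) Norming sets** (Madych and Nelson, 1992, Lemma 1). There is an integer $k_0$, depending only on the dimension, with the following property. Divide each edge of a cube $Q$ into $k_0k$ equal parts, and let $Y$ contain a point of each subcube. Then $\max_Q|q|\le e^{Ck}\max_Y|q|$ for all $q\in\Pi_k$, $k\ge1$.

Sections 2 and 3 state the results on approximation and on solvers. Sections 4 and 5 prove them, and Section 6 lists open questions. Two appendices contain auxiliary proofs.

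## 2. Approximation rates for general activations

### 2.1. Optimal rates for arbitrary activations

**Assumption 2.1.** There are $\rho>0$ and a nonempty bounded open set $O$, with closure in $\{w\ne0\}$, such that $\mathcal P(A)\ge\rho|A|$ for all Borel sets $A\subset O$.

This assumption is in force throughout. For a Gaussian law every such $O$ is admissible. For the uniform law on a cube, every such $O$ inside the cube is admissible.

Fix a compact set $\Theta\subset O$ of positive measure, and a compact interval $I$ containing $w\cdot x+b$ for all $x\in\Omega$ and $\theta\in O$. Define
$$
Tg=\int_\Theta g(\theta)\phi_\theta\,d\theta,\qquad \mathcal B=\{Tg:\|g\|_{L^2(\Theta)}\le1\},\qquad \varepsilon_m=\operatorname{dist}_{L^2(I)}(\sigma^{(r)},\Pi_m).
$$
Thus $\mathcal B$ is the unit ball of the kernel space of infinitely wide networks with weights in $\Theta$.

**Theorem 2.2.** *Let $\sigma\in H^r_{\rm loc}(\mathbb R)$.*

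*(a) Let $m\ge1$. With probability at least $1-Cm^de^{-cN/m^d}$, for every $u\in\mathcal B$ there is $a\in\mathbb R^N$ with*
$$
\|u-S_Na\|_{H^r(\Omega)}\le Cm^{-d/2}\varepsilon_m,\qquad |a|\le C .
$$
*These constants do not depend on $\sigma$.*

*(b) If $\varepsilon_m=O(m^{-\alpha})$ for some $\alpha\ge0$, then*
$$
\sup_{u\in\mathcal B}\mathbb E\operatorname{dist}_{H^r}(u,V_N)^2\le CN^{-1-2\alpha/d}.
$$

*(c) Suppose in addition that $\alpha>0$, and that there are $x_0\in\Omega$ and $(w_0,b_0)\in\operatorname{int}\Theta$ such that*
$$\inf_{m\ge1} m^\alpha\operatorname{dist}_{L^2(I_0)}(\sigma^{(r)},\Pi_m)>0$$
*for every interval $I_0$ centered at $w_0\cdot x_0+b_0$. Then every random subspace $V\subset H^r(\Omega)$ of dimension at most $N$ satisfies*
$$
\sup_{u\in\mathcal B}\mathbb E\operatorname{dist}_{H^r}(u,V)^2\ge cN^{-1-2\alpha/d}.
$$

In (a) one may take $m\asymp(N/\log N)^{1/d}$. The exponent is $1/d$ even though the weights range over $d+1$ dimensions. Under the hypothesis of (c), no sampling law and no other linear trial space improves on the order given by plain sampling.

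**Example 2.3.** Let $\sigma$ be smooth on $(-\infty,0]$ and on $[0,\infty)$, and let its first discontinuous derivative have order $k\ge r$. This covers $\mathrm{ReLU}^k$, leaky ReLU, ELU and softsign. Then $\sigma^{(r)}$ is a nonzero multiple of $t_+^{k-r}$ plus a function in $H^{k-r+1}_{\rm loc}$. The Legendre expansion of $t_+^{k-r}$ gives $\alpha=k-r+\frac12$ in (b). It gives the same value in (c) when some hyperplane $w_0\cdot x+b_0=0$ with $(w_0,b_0)\in\operatorname{int}\Theta$ meets $\Omega$.

For $\mathrm{ReLU}^k$ with a centered uniform or Gaussian law, $\Theta$ can be chosen so that $\mathcal B$ contains a ball of $H^{s}(\Omega)$, $s=(d+2k+1)/2$ (Appendix B). Each such target is therefore approximated at the rate $N^{-(s-r)/d}$ in mean square.

The logarithm in the uniform statement (a) cannot be removed in general. For $d=1$ and $k=0$, the space $V_N$ consists of piecewise constants, and the longest piece has length of order $\log N/N$.

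### 2.2. Spectral convergence for analytic activations

In this subsection $\sigma$ is real-analytic on $\mathbb R$ and is not a polynomial. For $n\ge1$ put
$$
E_n=\operatorname{dist}_{C[-1,1]}(\sigma,\Pi_n)>0,\qquad L_n=n+\log^+(1/E_n).
$$

**Definition 2.4.** The activation is *regular* if there is an integer $\kappa$ with $L_{\kappa n}\ge2L_n$ for all $n$. It is of *tanh type* if $L_n\le Cn$.

Activations of tanh type are regular. They include tanh, the logistic function, arctan, softplus, SiLU and Mish. The sine, cosine, Gaussian, erf and GELU are also regular, with $L_n\asymp n\log(n+1)$. These facts are verified in Appendix B.

**Theorem 2.5.** *There is an infinite set $\mathcal N$ of positive integers, containing all of them if $\sigma$ is regular, with the following property. Let $n\in\mathcal N$ and $N\ge Cn^d$. With probability at least $1-Ce^{-cN}$, there is a linear map $\mathcal R:\Pi_n\to\mathbb R^N$ such that, for all $q\in\Pi_n$,*
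$$
\|q-S_N\mathcal Rq\|_{C^r(\bar\Omega)}\le e^{-L_n}\|q\|_{L^1(\Omega)},\qquad |\mathcal Rq|\le e^{CL_n}\|q\|_{L^1(\Omega)} .
$$

**Corollary 2.6.** *Let $\sigma$ be regular. On one event of probability at least $1-Ce^{-cN}$, the following hold for all targets $u$.*

*(a) **Sobolev spaces.** For integers $s\ge r$ and $1\le p\le\infty$,*
$$\operatorname{dist}_{W^{r,p}}(u,V_N)\le C_{s,p}N^{-(s-r)/d}\|u\|_{W^{s,p}(\Omega)}.$$

*(b) **Gevrey and analytic classes.** If $u$ is of Gevrey class $s\ge1$ in a neighborhood of $\bar\Omega$, then*
$$\operatorname{dist}_{C^r}(u,V_N)\le C_u\exp(-c_uN^{1/(sd)}).$$

These are the rates conjectured by Ming and Yu (2025), now for one fixed law and all the activations listed above. The targets need not lie in the kernel space. For Sobolev and analytic classes the rates match the Kolmogorov widths, up to the values of the constants (Pinkus, 1985).

Analyticity of $\sigma$ alone gives no rate valid for all $N$.

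**Proposition 2.7.** *Let $\mathcal P$ have a density, let $u\in L^2(\Omega)$ not be a polynomial, and let $\eta_N\to0$. There is a nonpolynomial entire activation for which, almost surely, $\operatorname{dist}_{L^2}(u,V_N)>\eta_N$ for infinitely many $N$.*

### 2.3. Dependence on the patch size and the weight range

The output weights in Theorem 2.5 grow exponentially with the resolution. Two devices are used in practice to limit this growth.

The first is a partition of unity. Let $B(x_j,\delta)$, $1\le j\le J$, be balls of radius $\delta\le1$ with bounded overlap. Let $\varphi_j$ be supported in these balls, with $\sum_j\varphi_j=1$ on $\Omega$ and $\|D^k\varphi_j\|_\infty\le C\delta^{-k}$ for $k\le r$. Give each patch $N$ random features in the variable $(x-x_j)/\delta$, multiply them by $\varphi_j$, and call the total span $V_{\rm PU}$.

**Corollary 2.8 (Patch size).** *Let $\sigma$ be regular, let $s>r$ be an integer, and let $N\ge C_s$. With probability at least $1-CJe^{-cN}$, every $u\in W^{s,p}(\Omega)$ satisfies*
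$$
\operatorname{dist}_{W^{r,p}}(u,V_{\rm PU})\le C\big[(\delta N^{-1/d})^{s-r}+\delta^{-r}e^{-cN^{1/d}}\big]\|u\|_{W^{s,p}(\Omega)}.
$$

The second device is to enlarge the range of the weights. Theorem 2.2(a) covers this case because its constants do not depend on $\sigma$.

**Corollary 2.9 (Weight range).** *Let $\Omega$ lie in the unit ball, let $\sigma=\tanh$, and let $\mathcal P$ be uniform on $[-R,R]^{d+1}$ with $R\ge1$. Fix $s>0$. Suppose that $\Lambda\ge(eR)^C$, put $n=R\log\Lambda$, and let $N\ge Cn^d\log n$. With probability at least $1-Ce^{-cN/n^d}$,*
$$
\sup_{\|u\|_{H^s(\Omega)}\le1}\ \min_{|a|\le\Lambda}\|u-S_Na\|_{L^2(\Omega)}\asymp(R\log\Lambda)^{-s}.
$$
*All constants are independent of $R$ and $\Lambda$.*

In this range, resolution $n$ with output weights bounded by $\Lambda$ requires $R\gtrsim n/\log\Lambda$, and this scale suffices. For $\Lambda$ polynomial in $n$ it is the scale used by Fu and Wang (2026). The lower bound rests on a polynomial barrier also noted by Attali (2026).

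## 3. RFM solvers: fully discrete error estimates and conditioning

Céa's lemma transfers the rates of Section 2 to conforming Galerkin discretizations of coercive problems. We now turn to the collocation method used in practice.

### 3.1. Error of the computed solution

We write the differential equation and its boundary or initial conditions as finitely many equations
$$
\mathcal A_ju(y):=\sum_{|\beta|\le r}c_{j\beta}(y)\,(\partial^\beta u)(\pi_j(y))=f_j(y),\qquad y\in D_j. \tag{3.1}
$$
Each $D_j$ is a point, or the closure of a bounded Lipschitz domain in $\mathbb R^{d_j}$ with $d_j\le d$. The coefficients $c_{j\beta}$ and the maps $\pi_j:D_j\to\bar\Omega$ are real-analytic near $D_j$. For the interior equation $\pi_j$ is the identity. The other maps parametrize pieces of the boundary.

**Assumption 3.1.** For some $l\ge0$, all polynomials $v$ satisfy $\|v\|_{L^1(\Omega)}\le C\max_j\|\mathcal A_jv\|_{C^l(D_j)}$.

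Any finite loss of derivatives is allowed. The usual maximum principles and energy estimates for elliptic, parabolic and hyperbolic problems are of this form.

Finite nonempty sets $Y_j\subset D_j$ have *mesh size* $h$ if, for $h\le\delta\le1$, every ball of radius $\delta$ centered in $D_j$ contains at least a fraction $c_0\delta^d$ of $Y_j$. Here $c_0>0$ is fixed. Uniform grids with $O(h^{-d})$ points qualify. The RFMtx and the data vector are
$$
\Phi_{(j,y),i}=(N\,\#Y_j)^{-1/2}\mathcal A_j\phi_{\theta_i}(y),\qquad \mathbf f_{(j,y)}=(\#Y_j)^{-1/2}f_j(y),\qquad y\in Y_j .
$$
A *computed solution at precision* $\tau\in[0,\frac13]$ is any function
$$
\hat u=S_N\hat a,\qquad \hat a=(\Phi+\Delta\Phi)_\tau^\dagger(\mathbf f+\Delta\mathbf f),\qquad\|\Delta\Phi\|\le\tau,\quad|\Delta\mathbf f|\le\tau|\mathbf f| .
$$
Here $(\cdot)^\dagger_\tau$ is the pseudoinverse after singular values at most $\tau$ are discarded. The perturbations are arbitrary and model rounding as a backward error. The case $\tau=0$ is exact least squares.

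**Theorem 3.2.** *Let $\sigma$ be of tanh type, let $\mathcal P$ have a bounded density with compact support, and let Assumption 3.1 hold. For $N\ge3$ put*
$$
n=\min\{N^{1/d},\log(1/\tau)\},\qquad m=\min\{N^{1/d}\log N,\log(1/\tau)\}.
$$
*There is an event of probability at least $1-CN^{-2}$, depending only on the weights, on which the following holds for all $\tau$ and all collocation sets with $h\le c/m$. If $u\in C^r(\bar\Omega)$ solves (3.1), then every computed solution satisfies*
$$
\|u-\hat u\|_{C^r}\le Cm^Ce^{Cm^2h}\Big(\operatorname{dist}_{C^r}(u,\Pi_{\lfloor cn\rfloor})+e^{-cn}\|u\|_{C^r}\Big). \tag{3.2}
$$
*In particular, if $u$ is analytic near $\bar\Omega$ and $h\le c_un/m^2$, then*
$$
\|u-\hat u\|_{C^r(\bar\Omega)}\le C_u\exp\big(-c_u\min\{N^{1/d},\log(1/\tau)\}\big). \tag{3.3}
$$

If $\tau\ge e^{-N^{1/d}}$, a uniform grid with $O(N)$ points suffices for (3.3). For every $\tau\ge0$, a grid with $O(N\log^{2d}N)$ points suffices. If $h\le c/m^2$, then (3.2) also gives the Gevrey rates $\exp(-c_un^{1/s})$.

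**Remark 3.3 (Sharpness).** The term $N^{1/d}$ in (3.3) is optimal by the width bound. The term $\log(1/\tau)$ is also necessary. Indeed $|\hat a|\le2|\mathbf f|/\tau$, so by Lemma 4.4 below, $\hat u$ lies within $C\tau\|u\|_{C^r}$ of a polynomial of degree $k\le C\log(1/\tau)$. The error is thus at least $\operatorname{dist}_{C^r}(u,\Pi_k)-C\tau\|u\|_{C^r}$, whatever $N$ and $h$ are.

The factor $e^{Cm^2h}$ reflects the instability of uniform grids (Platte et al., 2011). For analytic solutions, the stated oversampling makes it smaller than the gain from approximation.

### 3.2. Two-sided bounds for singular values

**Theorem 3.4.** *Under the hypotheses and on the event of Theorem 3.2, $s_k(\Phi)\le Ce^{-ck^{1/d}}$ for all $k$. Moreover:*

*(a) if $h\le cN^{-1/d}$, then $s_k(\Phi)\ge e^{-Ck^{1/d}}$ for $1\le k\le cN$;*

*(b) if $h\le c/(N^{1/d}\log N)$, then $s_N(\Phi)\ge\exp(-CN^{1/d}\log N)$.*

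Upper bounds of this kind are due to Ming and Yu (2026). Part (a) shows that the exponent $1/d$ is exact. Under (b), the logarithm of the condition number lies between $cN^{1/d}$ and $CN^{1/d}\log N$ for large $N$.

## 4. Proofs of approximation rates

### 4.1. Proofs for arbitrary activations

We split the activation into a polynomial and a remainder. The sampled features reproduce the polynomial part exactly, and the remainder is small in operator norm.

For a univariate polynomial $p$ of degree at most $k$, put $\psi_\theta(x)=p(w\cdot x+b)$ and
$$
\mathcal F_p=\{\theta\mapsto\ell(\psi_\theta):\ \ell\text{ a linear functional on }\Pi_k(\mathbb R^d)\}.
$$
This is a space of polynomials in $d+1$ variables, but its dimension $D$ is at most $\binom{k+d}{d}$. If $v=(v_1,\dots,v_D)^\top$ is a basis, then $\psi_\theta$ is a fixed linear function of $v(\theta)$.

For $Z\in\mathbb R^{(d+1)\times d}$ define $A_Z\theta=\theta+Zw$. Then
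$$\psi_{A_Z\theta}(x)=\psi_\theta\big(x+Z^\top(x,1)\big).$$
Affine substitutions preserve $\Pi_k(\mathbb R^d)$. Hence $F\mapsto F\circ A_Z$ maps $\mathcal F_p$ onto itself whenever $A_Z$ is invertible.

Write $K_\delta$ for the closed $\delta$-neighborhood of a set $K$.

**Lemma 4.1.** *Let $K$ be nonempty and compact, with $K_\delta\subset O$ and $0<\delta\le1$. There are a weight $\omega$ and a basis $v$ of $\mathcal F_p$ such that*
$$
\tfrac12\mathbf 1_K\le\omega\le\mathbf 1_{K_\delta},\qquad\int\omega\,vv^\top d\theta=\mathrm{Id},\qquad\omega|v|^2\le C\delta^{-d-1}D .
$$
*The constant depends only on $O$.*

*Proof.* We may assume $D\ge1$. Let $Z$ be uniform in the Frobenius ball of radius $c\delta$. For small $c$, both $A_Z$ and $A_Z^{-1}$ move points of $O$ by at most $\delta/2$, and $\frac12\le\det A_Z\le2$. For $\theta\in O$, the vector $Zw/|w|$ is a $(d+1)$-dimensional orthogonal projection of $Z$. Since $|w|$ is bounded below, $A_Z\theta$ has a density bounded by $M=C\delta^{-d-1}$.

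Put $K'=K_{\delta/2}$ and $\lambda=4MD$. For $\theta\in K$ we have $A_Z\theta\in K'$. Thus $M|K'|\ge1$, and $\lambda|K'|\ge4D$.

**Step 1. Reduce the weight on a small set.** Let $\Psi(t)=t$ for $0\le t\le\lambda$, and $\Psi(t)=\lambda+\lambda\log(t/\lambda)$ for $t>\lambda$. Take any basis $v$. On positive definite matrices define
$$
\mathcal J(Q)=\int_{K'}\Psi(v^\top Qv)\,d\theta-\log\det Q .
$$
A nonzero polynomial vanishes only on a null set. By compactness of the unit sphere, there is $\eta>0$ such that every unit vector $e$ satisfies $|e\cdot v|\ge\eta$ on at least half of $K'$. Taking $e$ to be a top eigenvector of $Q$ gives
$$
\mathcal J(Q)\ge2D\log^+(\eta^2\|Q\|/\lambda)-D\log\|Q\| .
$$
Also $\mathcal J(Q)\ge-\log\det Q$. So the sublevel sets of $\mathcal J$ are compact, and a minimizer $Q$ exists.

Set $\omega_0=\mathbf 1_{K'}\Psi'(v^\top Qv)$. The first-order condition is $Q^{-1}=\int\omega_0vv^\top$. On $K'$ we have $0<\omega_0\le1$ and $\omega_0v^\top Qv=\min(v^\top Qv,\lambda)$. The integral of the last function is $\operatorname{tr}(QQ^{-1})=D$. Together with $(y\cdot v)^2\le(v^\top Qv)(y^\top Q^{-1}y)$, this gives
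$$
|K'\cap\{\omega_0<1\}|\le D/\lambda,\qquad \omega_0F^2\le\lambda\int\omega_0F^2\quad(F\in\mathcal F_p). \tag{4.1}
$$

**Step 2. Average over the affine maps.** Put $\omega(\theta)=\mathbb E\,\omega_0(A_Z\theta)$. Then $\omega\le\mathbf 1_{K_\delta}$, and $\omega\ge1-MD/\lambda=\frac34$ on $K$. Apply (4.1) to $F\circ A_Z^{-1}\in\mathcal F_p$ at the point $A_Z\theta$, and change variables:
$$
\omega_0(A_Z\theta)F(\theta)^2\le2\lambda\int\omega_0(A_Z\theta')F(\theta')^2\,d\theta' .
$$
Taking expectations gives $\omega F^2\le2\lambda\int\omega F^2$ for every $F\in\mathcal F_p$. Any basis that is orthonormal in $L^2(\omega)$ therefore satisfies $\omega|v|^2\le2\lambda$. ∎

In the rest of this subsection, norms and distances of functions of $x$ are taken in $H^r(\Omega)$.

**Lemma 4.2.** *For $m\ge1$ there is $p\in\Pi_{m+2r}$ such that $\zeta_\theta=\phi_\theta-\psi_\theta$ satisfies*
$$
\sup_{\theta\in O}\|\zeta_\theta\|\le C\varepsilon_m,\qquad\Big\|\int_Og(\theta)\zeta_\theta\,d\theta\Big\|\le Cm^{-d/2}\varepsilon_m\|g\|_{L^2(O)},
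$$
*with constants independent of $\sigma$.*

*Proof.* Let $p^{(r)}$ be the $L^2(I)$ projection of $\sigma^{(r)}$ onto $\Pi_{m+r}$. Choose the integration constants so that $(\sigma-p)^{(j)}$ vanishes at the left endpoint of $I$ for $j<r$. Descending induction and integration by parts show that these derivatives also vanish at the right endpoint, and that $(\sigma-p)^{(j)}\perp\Pi_{m+j}$ for $j\le r$. Each has $L^2(I)$ norm at most $C\varepsilon_m$. The first estimate follows because $|w|$ is bounded above and below on $O$.

Let $f$ be one of these derivatives, extended by zero outside $I$. Orthogonality to $\Pi_m$ and Jackson's inequality $\operatorname{dist}_{L^2(I)}(\varphi,\Pi_m)\le Cm^{-d/2}\|\varphi\|_{H^{d/2}(\mathbb R)}$ give
$$\|f\|_{H^{-d/2}(\mathbb R)}\le Cm^{-d/2}\varepsilon_m.$$
Let $\ell\in L^2(\Omega)$, extended by zero. The bound $\|\hat\ell\|_\infty\le C\|\ell\|_{L^2}$ and Plancherel's theorem give
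$$\int_{|w|\le C}|\hat\ell(tw)|^2dw\le C(1+|t|)^{-d}\|\ell\|_{L^2}^2.$$
Plancherel's theorem in the variable $b$ now yields
$$
\int_O\Big|\int_\Omega f(w\cdot x+b)\ell(x)\,dx\Big|^2d\theta\le C\int_{\mathbb R}|\hat f(t)|^2\int_{|w|\le C}|\hat\ell(tw)|^2\,dw\,dt\le Cm^{-d}\varepsilon_m^2\|\ell\|_{L^2}^2 .
$$
Apply this to each term of the $H^r$ inner product. We obtain $\int_O\langle\zeta_\theta,\ell\rangle^2d\theta\le Cm^{-d}\varepsilon_m^2\|\ell\|^2$ for $\ell\in H^r(\Omega)$. This is the dual form of the second estimate. ∎

*Proof of Theorem 2.2.* Let $\chi$ be the density of $\mathbf 1_O\,d\theta$ with respect to $\mathcal P$. We may take $0\le\chi\le\rho^{-1}\mathbf 1_O$, and $\mathbb E[\chi(\theta_1)f(\theta_1)]=\int_Of$. A subscript $i$ denotes evaluation at $\theta_i$.

**Part (a).** We may assume $N\ge m^d$, since otherwise the probability bound is void. Take $p$ from Lemma 4.2. Take $\omega$ and $v$ from Lemma 4.1, with $K=\Theta$ and a fixed $\delta$. Put
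$$
G=\frac1N\sum_i\chi_i\omega_iv_iv_i^\top,\qquad X=\frac1N\sum_i\chi_i\,\zeta_i\otimes\zeta_i .
$$
Then $\mathbb EG=\mathrm{Id}$, and the summands of $G$ have norm at most $Cm^d/N$. The summands of $X$ have norm at most $C\varepsilon_m^2/N$. Moreover $\|\mathbb EX\|\le Cm^{-d}\varepsilon_m^2$ and $\operatorname{tr}\mathbb EX\le C\varepsilon_m^2$. By (F2), with the stated probability,
$$G\succeq\tfrac12\mathrm{Id},\qquad\|X\|\le Cm^{-d}\varepsilon_m^2.$$

Given $u=Tg\in\mathcal B$, let $y=\int_\Theta gv$. Since $\omega\ge\frac12$ on $\Theta$, we have $|y|^2\le2$. Define
$$
a_i'=N^{-1/2}\chi_i^{1/2}\omega_i\,v_i^\top G^{-1}y,\qquad a_i=\chi_i^{1/2}a_i' .
$$
Then $|a'|^2\le y^\top G^{-1}y\le4$ and $|a|^2\le4/\rho$. Also $N^{-1/2}\sum a_iv_i=y$, so $N^{-1/2}\sum a_i\psi_i=\int_\Theta g\psi_\theta\,d\theta$. The polynomial parts cancel, and
$$
\|u-S_Na\|\le\Big\|\int_\Theta g\zeta_\theta\,d\theta\Big\|+\|X\|^{1/2}|a'|\le Cm^{-d/2}\varepsilon_m .
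$$

**Part (b).** Condition on the first $M$ samples, and let $P$ be the orthogonal projection onto $V_M^\perp$. For $g\in L^2(O)$, the average of $\chi_ig_iP\phi_i$ over the next $M'$ samples is an unbiased estimator of $P\int g\phi_\theta\,d\theta$. Bounding its variance gives
$$
\mathbb E\operatorname{dist}\Big(\int_Og\phi_\theta\,d\theta,\,V_{M+M'}\Big)^2\le\frac1{\rho M'}\int_Og(\theta)^2\,\mathbb E\operatorname{dist}(\phi_\theta,V_M)^2\,d\theta. \tag{4.2}
$$

Fix $\delta_0\le1$ with $\Theta_{2\delta_0}\subset O$. For an integer $J\ge1$ and $1\le j\le J$, set
$$\delta_j=\delta_0(J-j+1)^{-2},\qquad K^J=\Theta,\qquad K^{j-1}=(K^j)_{\delta_j}.$$
All these sets lie in $O$. For batch sizes $N_j$ to be chosen, put
$$
e_j=\sup_{\theta\in K^j}\mathbb E\operatorname{dist}(\phi_\theta,V_{N_1+\dots+N_j})^2 .
$$
With $V_0=\{0\}$ we have $e_0\le C$.

At level $j$, use Lemma 4.2 with $m=2^j$, and Lemma 4.1 with $K^j$ and $\delta_j$. For $\theta\in K^j$ define $g_\theta(\theta')=\omega(\theta')\,v(\theta)\cdot v(\theta')$. This function is supported in $K^{j-1}$, and
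$$
\int g_\theta v=v(\theta),\qquad\|g_\theta\|_{L^2}^2\le|v(\theta)|^2\le C\delta_j^{-d-1}2^{jd}.
$$
The polynomial parts again cancel, so Lemma 4.2 gives
$$
\Big\|\phi_\theta-\int g_\theta(\theta')\phi_{\theta'}\,d\theta'\Big\|^2=\Big\|\zeta_\theta-\int g_\theta(\theta')\zeta_{\theta'}\,d\theta'\Big\|^2\le C\delta_j^{-d-1}4^{-\alpha j}.
$$
Combining this with (4.2), we find
$$
e_j\le B_j\big(4^{-\alpha j}+2^{jd}N_j^{-1}e_{j-1}\big),\qquad B_j=C(J-j+1)^{2d+2}.
$$
Choose $N_j=\lceil4^{\alpha+1}B_j2^{jd}\rceil$. Then $4^{\alpha j}e_j\le B_j+\frac14\,4^{\alpha(j-1)}e_{j-1}$. It follows that
$$
4^{\alpha J}e_J\le e_0+\sum_{j\le J}4^{j-J}B_j\le C,\qquad\sum_{j\le J}N_j\le C2^{Jd},
$$
uniformly in $J$.

For large $N$, choose $J$ with $2^{Jd}\asymp N$ and $\sum N_j\le N/2$. Apply (4.2) to $u=Tg$ and the remaining samples. This gives $\mathbb E\operatorname{dist}(u,V_N)^2\le Ce_J/N\le CN^{-1-2\alpha/d}$. Bounded $N$ is covered by enlarging $C$.

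**Part (c).** Let $P_m$ be the orthogonal projection onto $\Pi_{m+2r}^\perp$, and write $s_k=s_k(T)$. Lemma 4.2 gives $\|P_mT\|^2\le Cm^{-d-2\alpha}$. Since $T-P_mT$ has rank at most $Cm^d$, we have $s_k^2\le Ck^{-1-2\alpha/d}$.

Take a small cube in $\Omega$ centered at $x_0$, with an edge parallel to $w_0$. Let $\theta$ be close to $(w_0,b_0)$. On each segment that crosses the cube in this direction, $w\cdot x+b$ has slope bounded away from zero and covers a fixed interval $I_0$ as in the hypothesis. Differentiating $r$ times along these segments and integrating over them gives $\|P_m\phi_\theta\|^2\ge cm^{-2\alpha}$. Therefore
$$\sum_ks_k(P_mT)^2=\int_\Theta\|P_m\phi_\theta\|^2d\theta\ge cm^{-2\alpha}.$$
Since $s_k(P_mT)\le\min(s_k,\|P_mT\|)$,
$$
\sum_{k>2N}s_k^2\ge cm^{-2\alpha}-CNm^{-d-2\alpha}\ge c'N^{-2\alpha/d},
$$
where $m$ is a large multiple of $N^{1/d}$. Because $\alpha>0$, the terms with $k>C'N$ contribute at most half of the last bound if $C'$ is large. Hence $s_{2N}^2\ge cN^{-1-2\alpha/d}$.

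Let $f_k$ be the orthonormal left singular vectors of $T$. Then $s_kf_k\in\mathcal B$, and $\sum_{k\le2N}\operatorname{dist}(s_kf_k,V)^2\ge Ns_{2N}^2$ whenever $\dim V\le N$. Taking expectations and averaging over $k$ proves (c). ∎

### 4.2. Proofs of spectral convergence

We argue by duality. A functional that detects a monomial must detect half of the features in a fixed ball of weights. Up to a tiny error its response lies in a space of dimension $O(n^d)$, so $O(n^d)$ samples suffice.

The following classical estimate is proved in Appendix A.

**Lemma 4.3.** *Let $W\subset\mathbb C^k$ be open and connected, let $K\subset W$ be compact, and let $B\subset W\cap\mathbb R^k$ be a closed real ball. There are $\gamma\in(0,1)$ and $c,C>0$ such that every holomorphic $F$ with $|F|\le1$ on $W$ satisfies:*

*(i) $\max_K|F|\le(\max_B|F|)^\gamma$;*

*(ii) if $\max_K|F|\ge e^{-L}$ with $L\ge1$, then $|B\cap\{|F|<e^{-tL}\}|\le Ce^{-ct}$ for all $t>0$.*

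**Lemma 4.4.** *For every compact interval $I'$ there are $p_m\in\Pi_m$ with $\|\sigma-p_m\|_{C^r(I')}\le Ce^{-cL_m}$.*

*Proof.* Let $p\in\Pi_m$ attain $E_m$. By the Bernstein–Walsh inequality, $|\sigma-p|\le e^{Cm}$ on a fixed complex neighborhood of an interval containing $I'$ and $[-1,1]$. Lemma 4.3(i) gives
$$|\sigma-p|\le e^{Cm}E_m^\gamma \tag{4.3}$$
on a smaller neighborhood. By Cauchy's estimates, $\operatorname{dist}_{C^r(I')}(\sigma,\Pi_m)\le e^{C'm-\gamma L_m}$. This suffices if $L_m\ge2C'm/\gamma$. Otherwise use Bernstein's bound $Ce^{-cm}$ for analytic functions. ∎

**Lemma 4.5.** *Let $B\subset\mathbb R^{d+1}$ be a closed ball, and let $L\ge L_n$. Let $\ell$ be a functional on $C^r(\bar\Omega)$ of norm at most one, with $|\ell(x^\beta)|\ge e^{-L}$ for some $|\beta|\le n$. Then*
$$
\big|\{\theta\in B:|\ell(\phi_\theta)|<e^{-tL}\}\big|\le Ce^{-ct}\qquad(t>0).
$$

*Proof.* Take a real ball containing $B$ and $\{0\}\times[-1,1]$. On a fixed complex neighborhood of it, $F(\theta)=\ell(\phi_\theta)$ is holomorphic and bounded by a constant independent of $\ell$.

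Put $k=|\beta|$. Taylor's theorem gives $E_n\le\max_{[-1,1]}|\sigma^{(k)}|/k!$. So there is $b\in[-1,1]$ with
$$
|\partial_w^\beta F(0,b)|=|\sigma^{(k)}(b)|\,|\ell(x^\beta)|\ge\beta!\,E_ne^{-L}\ge\beta!\,e^{-2L}.
$$
Let $K$ be a fixed small compact complex neighborhood of $\{0\}\times[-1,1]$. Since $k\le L$, Cauchy's estimate gives $\max_K|F|\ge e^{-CL}$. Now apply Lemma 4.3(ii). ∎

*Proof of Theorem 2.5.* Fix a closed ball $B\subset O$. Fix $t\ge1$ so that the bound in Lemma 4.5 is at most $|B|/2$. Put $L=C_1L_n$, where $C_1$ exceeds the constant in the first inequality of (F1) by one.

**Step 1. Reduce to finite dimension.** By Lemma 4.4 there is $C_2$ with the following property. If $L_m\ge C_2L_n$, then $\psi_\theta=p_m(w\cdot x+b)$ satisfies
$$
\sup_{\theta\in B}\|\phi_\theta-\psi_\theta\|_{C^r}\le\tfrac13e^{-tL}. \tag{4.4}
$$
Take an integer $\kappa>C_2$, and let $\mathcal N=\{n:L_{\kappa n}\ge C_2L_n\}$. If $\sigma$ is regular and $\kappa$ is large, this set contains every $n$.

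In every case $\mathcal N$ is infinite. Otherwise a large $n$ would satisfy $\kappa^jn\le L_{\kappa^jn}\le C_2^jL_n$ for all $j$, which is impossible. From now on let $n\in\mathcal N$ and $m=\kappa n$.

**Step 2. Choose the event.** The space $\mathcal F_{p_m}+\mathbb R$ has dimension at most $Cn^d$. By (F3), if $N\ge Cn^d$ with $C$ large, the following holds with probability at least $1-Ce^{-cN}$. For every $G$ in this space with $|B\cap\{G\ge0\}|\ge|B|/4$, the set $B\cap\{G\ge0\}$ contains at least $\rho|B|N/8$ samples.

**Step 3. Apply duality.** Let $|\beta|\le n$, $\|\ell\|\le1$ and $|\ell(x^\beta)|\ge e^{-L}$. By Lemma 4.5, after changing the sign of $\ell$ if necessary, $\ell(\phi_\theta)\ge e^{-tL}$ on a quarter of $B$. By (4.4), Step 2 applies to $G(\theta)=\ell(\psi_\theta)-\frac23e^{-tL}$. At each sample in $B\cap\{G\ge0\}$ we have $\ell(\phi_{\theta_i})\ge\frac13e^{-tL}$. Hence
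$$
|S_N^*\ell|=\Big(\frac1N\sum_i\ell(\phi_{\theta_i})^2\Big)^{1/2}\ge ce^{-tL}.
$$
Since $\|x^\beta\|_{C^r}\le e^{Cn}$, every $\ell$ with $\|\ell\|\le1$ therefore satisfies
$$
|\ell(x^\beta)|\le e^{-L}+\Lambda|S_N^*\ell|,\qquad\Lambda=e^{CL}.
$$
By the Hahn–Banach theorem,
$$
\min_{|a|\le\Lambda}\|x^\beta-S_Na\|_{C^r}=\sup_{\|\ell\|\le1}\big(\ell(x^\beta)-\Lambda|S_N^*\ell|\big)\le e^{-L}.
$$
Let $\mathcal Rx^\beta$ be a minimizer, and extend $\mathcal R$ linearly. Both assertions follow from (F1). ∎

*Proof of Corollary 2.6.* We may assume that $N$ is large. Take $n=\lfloor(N/C)^{1/d}\rfloor$, and apply Theorem 2.5 to a best polynomial approximation of $u$. For $X=W^{r,p}(\Omega)$ or $C^r(\bar\Omega)$, this gives
$$
\operatorname{dist}_X(u,V_N)\le C\operatorname{dist}_X(u,\Pi_n)+Ce^{-n}\|u\|_{L^1(\Omega)}. \tag{4.5}
$$
It remains to insert the classical polynomial rates $n^{r-s}$ and $\exp(-c_un^{1/s})$.

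For Sobolev functions and Gevrey order $s>1$, extend $u$ with compact support inside a cube, substitute cosines for the coordinates, and use trigonometric approximation. For analytic $u$, use the Bernstein–Walsh–Siciak theorem (Siciak, 1981): a function holomorphic near a polynomially convex compact set is approximated there by polynomials at a geometric rate. Every compact subset of $\mathbb R^d$ is polynomially convex, and (F1) extends the rate to derivatives. ∎

### 4.3. Proofs for the patch size and the weight range

*Proof of Corollary 2.8.* Extend $u$ to $\mathbb R^d$, and put $u_j(y)=u(x_j+\delta y)$ on the unit ball. For $n\ge s$, the Jackson and Bramble–Hilbert estimates give $\operatorname{dist}_{W^{r,p}}(u_j,\Pi_n)\le Cn^{r-s}|u_j|_{W^{s,p}}$. Apply (4.5) on each patch and scale back. The resulting local approximants $v_j$ satisfy
$$
\|\varphi_j(u-v_j)\|_{W^{r,p}}\le C\delta^{-r}\big(n^{r-s}\delta^s+e^{-n}\big)\|u\|_{W^{s,p}(B(x_j,\delta))}.
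$$
Sum over $j$ using bounded overlap, and take a union bound over the patches. ∎

*Proof of Corollary 2.9.* Regard the activation as $\tanh(Rt)$ and the law as uniform on $[-1,1]^{d+1}$. By Bernstein's theorem, this activation is within $CRe^{-cm/R}$ of $\Pi_m$, uniformly on any fixed interval. Take $m=\lceil\kappa n\rceil$ with $\kappa$ a large constant. This error is then at most $CR\Lambda^{-c\kappa}$. Note that $R\le\Lambda$ and $n\le\Lambda^2$.

**Lower bound.** Every $S_Na$ with $|a|\le\Lambda$ is within $CR\Lambda^{1-c\kappa}$ of $\Pi_m$. By the width bound, the unit ball of $H^s$ contains a function at distance at least $cm^{-s}$ from $\Pi_m$. For large $\kappa$ the difference is at least $cn^{-s}$.

**Upper bound.** Take $\Theta=\{\frac1{16}\le|w|\le\frac18,\ |b|\le\frac12\}$. For $\|\ell\|_{L^2(\Omega)}\le1$, put $F(\theta)=\int_\Omega\ell\phi_\theta$ and $\eta=\|F\|_{L^2(\Theta)}$. Since $\|F\|_{C^2}\le CR^2$, interpolation gives $\|F\|_{C^1(\Theta)}\le CR^2\eta^\gamma$. Here $\gamma\in(0,1)$ is independent of $R$ and may decrease from line to line.

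Fix $w$ with $|w|=\frac18$. As a function of $z=e^{-2R(b-1/4)}$, $F(w,b)$ is holomorphic and bounded by $C$ on $|z|<e^{1/8}$. It is at most $CR^2\eta^\gamma$ on $[e^{-1/2},1]$. By Lemma 4.3(i) and Cauchy's estimate, its $z$-derivative obeys a bound of the same form on $[0,1]$. The half-line $b\le-\frac14$ is symmetric. Hence
$$\|\partial_bF(w,\cdot)\|_{L^1(\mathbb R)}\le CR^2\eta^\gamma.$$
The Fourier transform of $\partial_bF(w,\cdot)$ at $t$ is
$$
\frac{\pi t/R}{\sinh(\pi t/2R)}\int_\Omega\ell(x)e^{itw\cdot x}dx .
$$
Therefore $|\hat\ell(\xi)|\le CR^2e^{C|\xi|/R}\eta^\gamma$ for all $\xi$.

Let $\|u\|_{H^s}\le1$. Extend $u$ to $\mathbb R^d$ and split the frequencies at $|\xi|=c_1n$. This gives
$$
\Big|\int_\Omega u\ell\Big|\le Cn^{-s}+Cn^{d/2}R^2\Lambda^{Cc_1}\eta^\gamma\le Cn^{-s}+\Lambda^{1/2}\eta .
$$
The last step is Young's inequality, with $c_1$ small and $\Lambda\ge(eR)^C$ for large $C$. By duality, $u$ is within $Cn^{-s}$ of $\Lambda^{1/2}\mathcal B$. Theorem 2.2(a) with $r=0$ supplies coefficients $|a|\le C\Lambda^{1/2}\le\Lambda$, at an additional error of $CR\Lambda^{1/2-c\kappa}\le Cn^{-s}$. ∎

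## 5. Proofs for RFM solvers

### 5.1. Discrete stability and linear independence

Write
$$\|v\|_Y^2=\sum_j\frac1{\#Y_j}\sum_{y\in Y_j}|\mathcal A_jv(y)|^2.$$
Then $\|v\|_Y\le C\|v\|_{C^r}$, $|\Phi a|=\|S_Na\|_Y$ and $|\Phi a-\mathbf f|=\|S_Na-u\|_Y$.

**Lemma 5.1.** *Let $m\ge1$ be an integer and $h\le c/m$. Every $q\in\Pi_m$ satisfies*
$$\|q\|_{C^r}\le Cm^Ce^{Cm^2h}\|q\|_Y.$$

*Proof.* After adjusting the constants, we may assume that $m$ is large and $\|q\|_{L^1}=1$. By (F1), each $g_j=\mathcal A_jq$ is holomorphic and bounded by $e^{Cm}$ on a fixed complex neighborhood of $D_j$. Put
$$\mu=\max\{e^{-m},\ \max_j\|g_j\|_{C(D_j)}\}.$$

By the cone condition, each $y\in D_j$ is the origin of an affine coordinate system $z$ with the following properties. The change of coordinates and its inverse are uniformly bounded, the cube $[0,1]^{d_j}$ lies in $D_j$, and the polydisc of radius $2$ lies in the complex neighborhood.

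In the disc of radius $2$ slit along $[0,1]$, the outer circle has harmonic measure at most $C\sqrt\delta$ at points of modulus at most $\delta\le1$. Apply the two-constants theorem to $g_j/\mu$ in each variable in turn. This gives
$$
|g_j(z)|\le\mu\,e^{Cm\sqrt\delta}\qquad\text{when }\max_i|z_i|\le\delta. \tag{5.1}
$$
With $\delta=m^{-2}$, Cauchy's estimates and Assumption 3.1 give $1\le Cm^{2l}\mu$. Since $m$ is large, $\mu>e^{-m}$. Thus $\mu=|g_j(y)|$ for some $j$ and $y\in D_j$. If $D_j$ is a point, then $\mu\le\|q\|_Y$. Otherwise we work in the coordinates at $y$.

Let $1\le k\le m$ and $\delta=(k/m)^2$, and let $g$ be the Taylor polynomial of $g_j$ of degree $k$. By (5.1), on the cube $Q=[0,\eta\delta]^{d_j}$ with $\eta\le\frac12$,
$$|g_j-g|\le2\mu e^{Ck}\eta^{k+1}.$$
Let $Y'$ contain one point of each subcube of $Q$ in (F4). Then
$$
\mu=|g(0)|\le e^{Ck}\max_{Y'}|g_j|+2\mu e^{Ck}\eta^{k+1}.
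$$
Fix $\eta$, independently of $k$ and $m$, so that the last term is at most $\mu/2$.

In the original coordinates, each subcube contains a ball of radius $c_1k/m^2$. Choose $k=\lceil m^2h/c_1\rceil$, which is at most $m$ if $h\le c_1/m$. Each such ball then contains at least a fraction $cm^{-2d}$ of $Y_j$. It therefore contains a point where $|g_j|\le Cm^d\|q\|_Y$. Taking these points as $Y'$ gives
$$\mu\le Cm^de^{Cm^2h}\|q\|_Y.$$
In both cases the lemma follows from $\|q\|_{C^r}\le Cm^C\le Cm^{C+2l}\mu$. ∎

**Lemma 5.2.** *Under the hypotheses of Theorem 3.2, with probability at least $1-CN^{-2}$,*
$$|a|\le\exp(CN^{1/d}\log N)\,\|S_Na\|_{C^r}\qquad\text{for all }a\in\mathbb R^N.$$

*Proof.* Fix $i$, and condition on the other weights. Choose $\nu\le CN^{1/d}$ with $\dim\Pi_\nu\ge N$. There is $q\in\Pi_\nu$ with $\|q\|_{L^1}=1$ that is $L^2$-orthogonal to the other $N-1$ features.

The functional $\ell(v)=\int_\Omega qv$ has norm at most one, and $\ell(q)\ge1/|\Omega|$. By (F1), $|\ell(x^\beta)|\ge e^{-C\nu}$ for some $|\beta|\le\nu$. Apply Lemma 4.5 with $L=C\nu$, $t=C\log N$, and a ball containing the support of $\mathcal P$. Since the density is bounded, $|\ell(\phi_{\theta_i})|\ge e^{-C\nu\log N}$ except with probability $CN^{-3}$. Finally,
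$$N^{-1/2}|a_i|\,|\ell(\phi_{\theta_i})|=|\ell(S_Na)|\le\|S_Na\|_{C^r}.$$
A union bound over $i$ completes the proof. ∎

### 5.2. Proofs of the error and singular-value estimates

We work on the intersection of the event of Lemma 5.2 with the events of Theorem 2.5 for all admissible degrees. Its probability is at least $1-CN^{-2}$.

Replacing $\sigma$ by the polynomial $p_k$ of Lemma 4.4 defines a linear map $S_N^{(k)}:\mathbb R^N\to\Pi_k$. Because $\mathcal P$ has compact support,
$$
\|S_Nz-S_N^{(k)}z\|_{C^r}\le Ce^{-c_2k}|z|. \tag{5.2}
$$

*Proof of Theorem 3.2.* Normalize $\|u\|_{C^r}=1$. For a small constant $c_1$, put $\nu=\lfloor c_1n\rfloor$ and $\eta=\operatorname{dist}_{C^r}(u,\Pi_\nu)+e^{-\nu}$.

**Step 1. A comparison vector.** Theorem 2.5 gives $a$ with $\|u-S_Na\|_{C^r}\le C\eta$ and $|a|\le Ce^{C\nu}$. If $\nu=0$, take $a=0$. Since $\tau\le e^{-n}$, a small $c_1$ ensures $\tau|a|+\tau|\mathbf f|\le C\eta$.

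**Step 2. Truncation and rounding.** Let $\tilde\Phi=\Phi+\Delta\Phi$ and $e=\mathbf f+\Delta\mathbf f-\tilde\Phi a$. By Step 1, $|e|\le C\eta$. Let $P$ project onto the discarded right singular vectors of $\tilde\Phi$, including its kernel. Then
$$z:=\hat a-a=\tilde\Phi_\tau^\dagger e-Pa.$$
Both $\tau|z|$ and $|\tilde\Phi z|$ are at most $|e|+\tau|a|$. Hence
$$
|\Phi z|+\tau|z|\le C\eta. \tag{5.3}
$$

**Step 3. From the grid to the domain.** Let $k=\lceil\kappa m\rceil$, with $\kappa$ a large constant. For $h\le c/m$ with $c$ small, Lemma 5.1 and (5.2) give
$$
\|S_Nz\|_{C^r}\le\Gamma\big(|\Phi z|+e^{-c_2k}|z|\big),\qquad\Gamma=Ck^Ce^{Ck^2h}.
$$
If $m=\log(1/\tau)$, then $e^{-c_2k}\le\tau$ for $\kappa\ge1/c_2$. So (5.3) gives $\|S_Nz\|_{C^r}\le C\Gamma\eta$.

If $m=N^{1/d}\log N$, Lemma 5.2 gives $|z|\le e^{Cm}\|S_Nz\|_{C^r}$. First fix $\kappa$ so that $Ck^Ce^{Cm-c_2k/2}\le\frac12$ for all $m\ge1$. Then take $c$ so small that $Ck^2h\le c_2k/2$. The term containing $|z|$ is absorbed into the left side, and again $\|S_Nz\|_{C^r}\le C\Gamma\eta$.

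Since $u-\hat u=(u-S_Na)-S_Nz$, this proves (3.2). For analytic $u$, the bracket in (3.2) is exponentially small in $n$. We have $m\le Cn\log(en)$, and $m^2h\le c_un$ with $c_u$ as small as needed. This gives (3.3). ∎

*Proof of Theorem 3.4.* By (5.2), $\Phi$ is within $Ce^{-c_2\nu}$ of a matrix of rank at most $\dim\Pi_\nu$, for every $\nu$. This gives the upper bound.

For (a), let $\nu_0$ be a large constant. Let $\nu\ge\nu_0$ be minimal with $\dim\Pi_\nu\ge k$. Then $\nu\le Ck^{1/d}$, so Theorem 2.5 applies when $k\le cN$. For $q\in\Pi_\nu$ with $\|q\|_{L^1}=1$, Lemma 5.1 and the condition on $h$ give
$$
|\Phi\mathcal Rq|\ge\|q\|_Y-Ce^{-\nu}\ge c\nu^{-C}e^{-\nu/2}-Ce^{-\nu}\ge e^{-\nu}\ge e^{-C\nu}|\mathcal Rq| .
$$
Thus $\mathcal R$ is injective, and the Courant–Fischer theorem gives (a).

For (b), the second case of Step 3 shows that $\|S_Nz\|_{C^r}\le2\Gamma|\Phi z|$ for every $z\in\mathbb R^N$, with $\Gamma\le\exp(CN^{1/d}\log N)$. Combine this with Lemma 5.2. ∎

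## 6. Conclusion and outlook

The rate of a plainly sampled ridge dictionary is governed by univariate polynomial approximation of its activation. The standard analytic activations attain the optimal Sobolev and spectral rates under one fixed law. For activations of tanh type, ill-conditioning limits the usable polynomial degree to order $\log(1/\tau)$, and the computed solution converges spectrally up to that limit.

Three questions are not settled here.

**(1)** Theorem 2.2 keeps $\Theta$ away from $w=0$ and from the edge of the sampled region. It is not known for which nonanalytic activations these margins can be dropped.

**(2)** The upper and lower bounds for the logarithm of the condition number differ by a factor $\log N$. Removing this factor from Lemma 5.2 would give (3.3) with $O(N)$ collocation points for every $\tau\ge0$.

**(3)** The constants depend on $d$, and Theorem 3.2 treats a single patch. Bounds that are explicit in $d$, and fully discrete bounds that are uniform in the number of patches, remain to be found.

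## Appendix A. Small values of holomorphic functions

*Proof of Lemma 4.3.* (i) Take a small real cube in $B$. Apply the one-variable two-constants theorem, in a slit disc, to each variable in turn. This bounds $|F|$ on a polydisc by a fixed power of $\max_B|F|$. Hadamard's three-circles theorem carries the bound to $K$ along finitely many chains of balls.

(ii) By (i), $|F(\theta_*)|\ge e^{-L/\gamma}$ at some $\theta_*\in B$. Fix $\delta>0$ with $6\delta<\operatorname{dist}(B,\partial W)$.

We use Cartan's estimate (Levin, 1964, Chapter I, Theorem 11). Suppose that $f$ is holomorphic, $|f|\le1$ on $|z-z_0|\le6\delta$, and $|f(z_0)|\ge e^{-L'}$. Then, for $0<\eta<1$,
$$|f|\ge e^{-CL'\log(e/\eta)}$$
on $|z-z_0|\le\delta$, outside discs whose radii sum to at most $4\eta\delta$.

Restrict $F$ to a real ray from $\theta_*$. With $\eta=\frac1{32}$, the estimate lets us advance along the ray by a distance between $\delta/2$ and $\delta$, while multiplying $L'$ by a constant. So the part of the ray in $B$ is covered by boundedly many intervals of radius $\delta$, with centers in $B$ at which $|F|\ge e^{-CL}$. Apply the estimate at these centers with general $\eta$. The subset of the ray in $B$ where $|F|<e^{-CL\log(e/\eta)}$ has length at most $C\eta$. Integration in polar coordinates proves (ii). ∎

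## Appendix B. Examples of activations

**Activations of tanh type.** For tanh, the logistic function, arctan, softplus, SiLU and Mish, $\sigma'$ extends meromorphically to $\mathbb C$ and has a pole $z_0$, say of order $k$. Let $p\in\Pi_n$ attain $E_n$. By (4.3), $|\sigma'-p'|\le e^{Cn}E_n^\gamma$ on $[-1,1]$.

Take a bounded connected open set that contains $[-1,1]$ and a small circle around $z_0$, and whose closure contains no pole. Lemma 4.3(i) gives $|\sigma'-p'|\le e^{Cn}E_n^{\gamma'}$ on the circle. The integral of $(z-z_0)^{k-1}(\sigma'-p')$ over the circle is nonzero and independent of $n$. Hence $E_n\ge e^{-Cn}$.

**Entire activations.** For the sine, cosine, Gaussian, erf and GELU, the Taylor coefficients $t_k$ at the origin satisfy
$$|t_k|\le Ce^{-ck\log k},\qquad\max(|t_{n+1}|,|t_{n+2}|)\ge e^{-Cn\log(n+1)}.$$
The first bound gives $E_n\le Ce^{-cn\log n}$. By (4.3) and Cauchy's estimate, $|t_{n+1}|$ and $|t_{n+2}|$ are at most $e^{Cn}E_n^\gamma$. Thus $L_n\asymp n\log(n+1)$, and $\sigma$ is regular.

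**The Sobolev inclusion in Example 2.3.** This is a variant of the representation theorem of Liu, Mao and Xu (2025). Take $\Theta=\{\delta\le|w|\le2\delta,\ |b|\le b_*\}$ with $b_*>2\delta\sup_\Omega|x|$. For $\ell\in L^2(\Omega)$ let $F(\theta)=\int_\Omega\ell\phi_\theta$.

The function $\partial_b^{k+1}F(w,\cdot)$ is supported in a fixed compact subset of $(-b_*,b_*)$. Its $H^{-k-1}(\mathbb R)$ norm is therefore at most $C\|F(w,\cdot)\|_{L^2(-b_*,b_*)}$. Its Fourier transform is a constant multiple of $\hat\ell(-tw)$. Integration over $w$ gives
$$
\int|\hat\ell(\xi)|^2|\xi|^{1-d}(1+|\xi|)^{-2k-2}d\xi\le C\|F\|_{L^2(\Theta)}^2 .
$$
Hence $\|\ell\|_{H^{-s}(\mathbb R^d)}\le C\|F\|_{L^2(\Theta)}$ for $s=(d+2k+1)/2$. The inclusion follows by duality.

*Proof of Proposition 2.7.* Work in the Fréchet space of entire functions that are real on $\mathbb R$. Let $\mathcal G_j$ be the set of $\sigma$ for which some $N\ge j$ has the following property: with probability greater than $1-2^{-j}$, the $N$ features are linearly independent and $\operatorname{dist}_{L^2}(u,V_N)>\eta_N$. For a fixed sample, these two conditions are open in $\sigma$. By Fatou's lemma, $\mathcal G_j$ is open.

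To prove density, fix $p\in\Pi_n$, and choose $N\ge j$ with $\eta_N<\operatorname{dist}_{L^2}(u,\Pi_n)$. Almost surely the vectors $\pm w_i$ are nonzero and distinct. By the Riemann–Lebesgue lemma, as $M\to\infty$, the functions $\sin(M(w_i\cdot x+b_i))$ tend weakly to zero, and their Gram matrix tends to $\frac12|\Omega|\,\mathrm{Id}$.

Thus, for large $M$ and with probability greater than $1-2^{-j}$, these functions are independent modulo $\Pi_n$, and the space they span together with $\Pi_n$ is at distance more than $\eta_N$ from $u$. For $\sigma(t)=p(t)+\epsilon\sin(Mt)$ with any $\epsilon\ne0$, that space contains $V_N$. So $\sigma\in\mathcal G_j$. Since polynomials are dense, $\mathcal G_j$ is dense.

Baire's theorem gives $\sigma\in\bigcap_j\mathcal G_j$. It is not a polynomial, because arbitrarily many of its features are linearly independent. The Borel–Cantelli lemma completes the proof. ∎
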